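# A short proof that L(X) is not multi-Hilbert when X contains an infinite compact set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman and Uspenskij proved that if a Tychonoff space $X$ contains an infinite compact set, then the free locally convex space $L(X)$ does not embed in a product of Hilbert spaces. We give a half-page proof that uses only bump functions and the parallelogram law. The same argument excludes products of Banach spaces of nontrivial type, and it answers their question about $\mathbb N\cup\{p\}$ for an ultrafilter $p$.

## 1. Introduction

Topological spaces are Tychonoff and vector spaces are real. The *free locally convex space* $L(X)$ contains $X$ as a topological subspace and as a Hamel basis. Its defining property is that every continuous map $F$ from $X$ to a locally convex space extends to a continuous linear map $\widehat F$ on $L(X)$.

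A locally convex space is *multi-Hilbert* if it is isomorphic to a subspace of a product of Hilbert spaces. Every nuclear space is multi-Hilbert. Pestov asked when $L(X)$ is multi-Hilbert, and Leiderman and Uspenskij proved the following.

**Theorem 1** ([LU, Theorem 2.2]). *If $X$ contains an infinite compact set $K$, then $L(X)$ is not multi-Hilbert.*

**Previous work.** The weaker conclusion that $L(X)$ is not nuclear follows from a theorem of Außenhofer on free abelian groups; see [LU, Proposition 2.1]. The only proof of Theorem 1 that I know of is the original one. It uses:

1. Enflo's theorem that some Banach space fails the approximation property;
2. a theorem of Fonf, Johnson, Plichko and Shevchyk [FJPS] on covering compact sets by operator ranges;
3. Grothendieck's theorem that a compact subset of a Banach space lies in the closed convex hull of a null sequence;
4. the theorem that $L(K)$ embeds topologically in $L(X)$;
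5. the facts that quotient maps of compact spaces induce quotient maps of free spaces, and that Hausdorff quotients of multi-Hilbert spaces are multi-Hilbert.

Items 1–3 settle the case of a convergent sequence, and items 4–5 reduce the general case to it. A remark in [LU] indicates that the sequence case can instead be based on Joichi's local characterization of Hilbert spaces.

**What is new.** The proof in Section 2 uses none of these results and cites nothing in their place. It works directly on $X$, with one explicit map into $\ell^1$ and no reduction to a special case.

The later sections are not needed for Theorem 1. Section 3 strengthens the theorem and recovers the results of [LU] on $k$-spaces and on necessary conditions for multi-reflexivity. Section 4 answers [LU, Problem 5.5].

The individual ingredients are standard. Step 2 below is the elementary part of [LU, Lemma 2.4], attributed there to Grothendieck, and we prove it in full. Step 3 is the classical sign argument that distinguishes $\ell^1$ from Hilbert space. Maps into $\ell^1$ were used for other questions about $L(X)$ in [U] and [LU, Facts 3.9 and 3.12].

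## 2. Proof of Theorem 1

**Step 1: a map into $\ell^1$.** For each $n\ge1$ choose any set $A_n\subset K$ of $4^n$ points. Give the points of $A_n$ pairwise disjoint open neighbourhoods in $X$. For $a\in A_n$, choose a continuous function $f_{n,a}:X\to[0,1]$ that equals $1$ at $a$ and vanishes outside the chosen neighbourhood of $a$.

Let $\ell^1$ have unit vectors $e_{n,a}$, indexed by the pairs $(n,a)$ with $a\in A_n$. Define
$$
F:X\to\ell^1,\qquad F(x)=\sum_{n\ge1}\frac1{n^2}\sum_{a\in A_n}f_{n,a}(x)\,e_{n,a}.
$$
At each $x$, each inner sum has at most one nonzero term, so it has norm at most $1$. The series therefore converges uniformly, and $F$ is continuous.

If $v=\sum_{a\in A_n}c_a\,a\in L(X)$, then the $(n,a)$-coordinate of $\widehat Fv$ is $c_a/n^2$. Hence
$$
\|\widehat Fv\|_1\ \ge\ \frac1{n^2}\sum_{a\in A_n}|c_a|. \tag{1}
$$

**Step 2: one Hilbert space.** Suppose that $L(X)$ is a subspace of a product $\prod_jH_j$ of Hilbert spaces. Since $\widehat F$ is continuous, there are a finite set $J$ and a number $\delta>0$ such that $\|\widehat Fv\|_1<1$ whenever $v\in L(X)$ and $\|v_j\|<\delta$ for all $j\in J$.

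Put $Tv=\delta^{-1}(v_j)_{j\in J}$. This is a continuous linear map into the Hilbert space $\bigoplus_{j\in J}H_j$, and $\|Tv\|<1$ implies $\|\widehat Fv\|_1<1$. By homogeneity,
$$
\|\widehat Fv\|_1\le\|Tv\|\qquad\text{for all }v\in L(X). \tag{2}
$$

**Step 3: signs.** Since $K$ is compact, there is a constant $C$ with $\|Tx\|\le C$ for all $x\in K$. By the parallelogram law, any two vectors $u,w$ of a Hilbert space satisfy
$$
\|u\pm w\|^2\le\|u\|^2+\|w\|^2
$$
for at least one choice of sign. Adding the points of $A_n$ one at a time, we obtain a signed sum $v_n=\sum_{a\in A_n}\pm a$ with $\|Tv_n\|^2\le4^nC^2$. By (1) and (2),
$$
\frac{4^n}{n^2}\ \le\ \|\widehat Fv_n\|_1\ \le\ \|Tv_n\|\ \le\ 2^nC .
$$
This is false for large $n$. ∎

## 3. What else the same argument gives

Step 2 applies to any continuous map $F$ from $X$ to a normed space, and to any product of Banach spaces containing $L(X)$. It gives a continuous linear map $T$ that satisfies (2) and takes values in the $\ell^2$-sum of finitely many factors.

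### 3.1. A stronger theorem

A set $K\subset X$ is *functionally bounded* if every continuous real function on $X$ is bounded on $K$. A Banach space has *nontrivial type* if there are $r\in(1,2]$ and $M<\infty$ such that
$$
\mathbb E\Big\|\sum_i\pm u_i\Big\|\le M\Big(\sum_i\|u_i\|^r\Big)^{1/r} \tag{3}
$$
for all finite families $(u_i)$. Here $\mathbb E$ is the average over all choices of signs. Examples include $\ell^q$ and $L^q$ for $1<q<\infty$.

**Theorem 2.** *If $X$ contains an infinite functionally bounded set $K$, then $L(X)$ does not embed in a product of Banach spaces of nontrivial type. The exponent and constant may depend on the factor.*

*Proof.* Suppose it does, and carry out Steps 1 and 2, which do not use compactness. The continuous function $x\mapsto\|Tx\|$ is bounded on $K$ by some $C$. A finite sum of the factors satisfies (3) for some $M$, with $r$ the least of their exponents. So some signed sum $v_n=\sum_{a\in A_n}\pm a$ satisfies
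$$
4^n/n^2\le\|Tv_n\|\le MC\,4^{n/r}.
$$
Since $r>1$, this is false for large $n$. ∎

"Nontrivial type" cannot be replaced by "reflexive": for compact $K$, the space $L(K)$ does embed in a product of reflexive Banach spaces [LU, Theorem 3.6].

### 3.2. k-spaces

**Corollary 3** ([LU, Corollary 2.6]). *If $X$ is a $k$-space and $L(X)$ is multi-Hilbert, then $X$ is countable and discrete.*

*Proof.* By Theorem 1 all compact subsets of $X$ are finite, so the $k$-space $X$ is discrete. Apply Step 2 to the map $F(x)=e_x\in\ell^1(X)$. If $X$ is uncountable, then $\{x\in X:\|Tx\|\le C\}$ is infinite for some integer $C$. Choosing signs for $m$ of its points as in Step 3 gives $m\le C\sqrt m$ for every $m$, which is false. ∎

Conversely, it is classical that for countable discrete $X$ the space $L(X)$ is strongly nuclear, hence nuclear, hence multi-Hilbert. This gives all the equivalences of [LU, Corollary 2.6].

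### 3.3. Products of reflexive spaces

A locally convex space is *multi-reflexive* if it embeds in a product of reflexive Banach spaces. For first-countable paracompact $X$, [LU, Theorem 3.13] states that the following are equivalent:

- $X$ is locally compact and $\sigma$-compact;
- $L(X)$ is a Schwartz space;
- $L(X)$ is multi-reflexive.

The first condition implies the second by [ACDT], and it is classical that the second implies the third. The implication that was new in [LU] follows from the map of Step 1, now with infinite sets $A_n$. The metric fan and the embedding theorem for closed subspaces used in [LU] are not needed.

**Theorem 4** ([LU]). *If $X$ is first-countable and paracompact and $L(X)$ is multi-reflexive, then $X$ is locally compact and $\sigma$-compact.*

*Proof.* We use three textbook facts about a paracompact space [E, Section 5.1]. It is collectionwise normal. If it is countably compact, it is compact. If it is locally compact, it is a topological sum of $\sigma$-compact spaces.

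Let $A_1,A_2,\dots$ be any closed discrete subsets of $X$. For each $n$, the points of $A_n$ have a discrete family of open neighbourhoods. With these neighbourhoods the inner sums in Step 1 are locally finite. So $F$ is continuous, and (1) holds for finitely supported $(c_a)$. Step 2 gives a map $T$ into a reflexive space satisfying (2).

*Claim: $T$ is unbounded on every infinite subset of every $A_n$.* Otherwise, by reflexivity, there are distinct $a_1,a_2,\ldots\in A_n$ such that $Ta_i$ converges weakly. Then $T(a_{2i}-a_{2i-1})\to0$ weakly. By Mazur's theorem, these vectors have convex combinations of arbitrarily small norm. But by (1) and (2), each such combination has norm at least $2/n^2$. This proves the claim.

Suppose some point has no compact neighbourhood, and let $(V_n)$ be a base of closed neighbourhoods at that point. Each $V_n$ is paracompact and not compact, so it contains an infinite closed discrete set $A_n$. The resulting map $T$ is continuous, hence bounded on some $V_n$. This contradicts the claim.

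Thus $X$ is locally compact, and so it is a sum of nonempty $\sigma$-compact spaces. If there are uncountably many summands, let every $A_n$ consist of one point from each summand. For the resulting $T$, the set $\{a\in A_1:\|Ta\|\le C\}$ is infinite for some integer $C$. This again contradicts the claim. ∎

## 4. The space ℕ ∪ {p}

Let $p$ be a free ultrafilter on $\mathbb N$, and let $X_p=\mathbb N\cup\{p\}\subset\beta\mathbb N$. This space has no infinite compact subsets. Problem 5.5 of [LU] asks whether $L(X_p)$ is nuclear or multi-Hilbert.

As in [LU], a space is *nuclear* if every continuous linear map from it to a Banach space has the form $v\mapsto\sum_k\lambda_kg_k(v)z_k$. Here $\sum|\lambda_k|<\infty$, the linear functionals $g_k$ are equicontinuous, and the vectors $z_k$ are bounded.

The ultrafilter $p$ is a *P-point* if for any $B_1,B_2,\ldots\in p$ there is $A\in p$ with every $A\setminus B_j$ finite. It is *rapid* if for every strictly increasing $g:\mathbb N\to\mathbb N$ there is $\{a_1<a_2<\cdots\}\in p$ with $a_j\ge g(j)$ for all $j$.

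**Theorem 5.** *The following are equivalent:*

- (a) *$L(X_p)$ is nuclear;*
- (b) *$L(X_p)$ is multi-Hilbert;*
- (c) *whenever $t_k\ge0$ and $\lim_pt_k=0$, there is $A\in p$ with $\sum_{k\in A}t_k<\infty$;*
- (d) *$p$ is a rapid P-point.*

The link between rapidity and summability is known (see [F]). We prove (c)⇔(d) only for completeness.

*Proof.* Write $x_k$ for the point $k$ regarded as a vector of $L(X_p)$. The implication (a)⇒(b) holds for all locally convex spaces.

(b)⇒(c). Define $F:X_p\to\ell^1$ by $F(x_k)=\sqrt{t_k}\,e_k$ and $F(p)=0$. This map is continuous. Take $T$ from Step 2. By continuity at $p$, there are $A\in p$ and $C$ with $\|Tx_k\|\le C$ for $k\in A$. For finite $B\subset A$, choose the signs in $v=\sum_{k\in B}\pm\sqrt{t_k}\,x_k$ as in Step 3. Then
$$
\sum_{k\in B}t_k=\|\widehat Fv\|_1\le\|Tv\|\le C\Big(\sum_{k\in B}t_k\Big)^{1/2}.
$$
Hence $\sum_{k\in A}t_k\le C^2$.

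(c)⇒(a). Let $u$ be a continuous linear map from $L(X_p)$ to a Banach space. Put $y_k=u(x_k)-u(p)$ and $t_k=\|y_k\|^{1/2}$. Then $\lim_pt_k=0$, so we may take $A$ as in (c). Set $\lambda_k=t_k+2^{-k}$ for $k\in A$ and $\lambda_k=2^{-k}$ otherwise, so that $\sum\lambda_k<\infty$.

Define $G:X_p\to\ell^1$ by $G(x_k)=(t_k^2/\lambda_k)e_k$ and $G(p)=0$. This map is continuous because $t_k^2/\lambda_k\le t_k$ on $A$. So the coordinates $g_k$ of $\widehat G$ are equicontinuous. Let $\sigma$ be the continuous linear functional equal to $1$ on $X_p$. Checking on the basis $X_p$ gives
$$
u(v)=\sigma(v)\,u(p)+\sum_{k:\,y_k\ne0}\lambda_k\,g_k(v)\,\frac{y_k}{\|y_k\|},
$$
which has the required form.

(c)⇒(d). Let $B_1,B_2,\ldots\in p$. Put $t_k=1/j$, where $j\ge1$ is least such that $k\notin B_j$ or $j\ge k$. Then $\lim_pt_k=0$, and $t_k\ge1/j$ outside $B_j$. So the set $A$ from (c) has every $A\setminus B_j$ finite, and $p$ is a P-point.

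Given a strictly increasing $g$, put $t_k=1/\min\{j:k<g(j)\}$, so that $t_k\to0$. Take $A$ from (c), and delete finitely many elements so that $\sum_{k\in A}t_k<1$. If the $j$-th element of $A$ were less than $g(j)$, then the first $j$ terms of this sum would each be at least $1/j$, which is impossible. So $p$ is rapid.

(d)⇒(c). Apply the P-point property to the sets $\{k:t_k\le2^{-j}\}$. This gives $B\in p$ and a strictly increasing $g$ such that $t_k\le2^{-j}$ whenever $k\in B$ and $k\ge g(j)$. Take $A\in p$ witnessing rapidity for $g$. Then $A\cap B\in p$ and $\sum_{k\in A\cap B}t_k\le\sum_j2^{-j}<\infty$. ∎

Ultrafilters that are not P-points exist in ZFC, so the converse of Theorem 1 fails even for countable spaces. Rapid P-points exist under the continuum hypothesis, while it is consistent that there are no rapid ultrafilters [M]. Hence the statement "$L(X_p)$ is nuclear for some free ultrafilter $p$" is independent of ZFC.

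## References

[ACDT] L. Außenhofer, M. J. Chasco, X. Domínguez and V. Tarieladze, *On Schwartz groups*, Studia Math. 181 (2007).

[E] R. Engelking, *General Topology*, Heldermann, Berlin, 1989.

[F] J. Flašková, *Rapid ultrafilters and summable ideals*, arXiv:1208.3690.

[FJPS] V. P. Fonf, W. B. Johnson, A. M. Plichko and V. V. Shevchyk, *Covering a compact set in a Banach space by an operator range of a Banach space with basis*, Trans. Amer. Math. Soc. 358 (2006).

[LU] A. Leiderman and V. Uspenskij, *Is the free locally convex space $L(X)$ nuclear?*, arXiv:2106.13413.

[M] A. W. Miller, *There are no Q-points in Laver's model for the Borel conjecture*, Proc. Amer. Math. Soc. 78 (1980).

[U] V. V. Uspenskij, *Unitary representability of free abelian topological groups*, arXiv:math/0604253.
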